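# Short proofs of the finite-capture theorems for collinear connectedness loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espigulé and Juher describe the interior of the root closure of bounded-height integer polynomials by means of a self-covering parallelogram. We reprove their five main theorems at full strength, together with their twenty-map threshold and their logarithmic depth law. The hard direction of the covering criterion is obtained from the two horizontal sides of the parallelogram, with no case distinction. No computer certificate and no theorem on radix representations is used.

## 1. Statements and prior work

Fix $n\ge2$ and put
$$N=2n-1,\qquad h=N-1,\qquad A=\{t\in2\mathbb Z:|t|\le h\}.$$
For a parameter $c=x+iy$ with $|c|>1$, write $p=2x$, $\rho=|c|$ and $q=\rho^2$.

Let $E$ be the attractor of the maps $z\mapsto s+z/c$, $s\in\{-n+1,-n+3,\dots,n-1\}$. The *connectedness locus* $\mathcal M_n$ is the set of $c$ for which $E$ is connected. The *non-real lens* is the open set
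$$L=\{c\notin\mathbb R:\ q>1,\ q+|p|<N\}=\{c\notin\mathbb R:\ |c|>1,\ |c\pm1|<\sqrt{2n}\}.$$

For a digit $t\in A$, let $g_t(z)=c(z-t)$. For a word $u=t_0\cdots t_{k-1}$, let $g_u=g_{t_{k-1}}\circ\dots\circ g_{t_0}$. A set $P$ is *self-covering* if $P\subset\bigcup_{t\in A}(t+P/c)$. Equivalently, every $z\in P$ has some $g_t(z)\in P$.

For $c\in L$, the *canonical trap* is
$$\mathcal C=\{z:\ |\operatorname{Im}(cz)|<N|y|,\quad q|\operatorname{Im}z|<(N-|p|)|y|\}.$$
A word $u$ *captures* $c\in L$ if $g_u(2c)\in\mathcal C$. Let $\mathcal U_u$ be the set of parameters captured by $u$, and put
$$\Theta_k=\bigcup_{|u|\le k}\mathcal U_u,\qquad \Omega_k=\Theta_k\setminus\Theta_{k-1},\qquad \Theta_{\rm fin}=\bigcup_k\Theta_k,$$
where $\Theta_{-1}=\varnothing$. Let $\kappa_n(c)$ be the least length of a word capturing $c$.

For non-real $c$, the *enclosure* is the smallest closed parallelogram containing $E-E$ with sides parallel to $1$ and $\bar c$. The *enclosure tree* of a point $z$ consists of the words all of whose prefixes send $z$ into the enclosure.

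The following are the main theorems of [EJ].

**Theorem A (covering criterion).** *Let $c\notin\mathbb R$ and $|c|>1$. A nonempty bounded open self-covering parallelogram with sides parallel to $1$ and $\bar c$, not necessarily centered at $0$, exists if and only if $q+|p|<N$.*

**Theorem B.** *The sets $\mathcal U_u$ and $\Theta_k$ are open and semialgebraic, and $\Omega_k$ is semialgebraic. Their boundaries relative to $\{|c|>1\}$ are finite unions of points and real-analytic semialgebraic arcs.*

**Theorem C.** *For all $k\ge0$, $\overline{\Theta_k}\cap L\subset\Theta_{k+2}$. The delay $2$ is optimal.*

**Theorem D.** *$\mathcal M_n\cap L=\overline{\Theta_{\rm fin}}\cap L$.*

**Theorem E.** *Let $c\notin\mathbb R$ and $|c|\ge\sqrt n$. Every vertex of every enclosure tree has at most four children, and at most three if $n=2$ or $n\ge25$. Hence level $k$ has at most $4^k$, respectively $3^k$, words. The bound four and the threshold $25$ are sharp, even for trees rooted at $2c$.*

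We also reprove two companion results, Theorems 5.3 and 5.2 of [EJ].

**Theorem F.** *$\mathcal M_n\setminus\mathbb R\subset L$ if and only if $n\ge20$.*

**Theorem G.** *For $n\ge3$, the point $\gamma=(1+i\sqrt{4n-1})/2$ lies in $\operatorname{int}\mathcal M_n\setminus\Theta_{\rm fin}$. Every $c\ne\gamma$ sufficiently close to $\gamma$ is captured, and*
$$\kappa_n(c)=\frac{\log(1/|c-\gamma|)}{\log\sqrt n}+O(1).$$

### Prior work

The covering method goes back to Indlekofer, Járai and Kátai [IJK] and to Solomyak and Xu [SX]. Espigulé, Juher and Saldaña [EJS] found a covering rectangle on the lens and proved lens containment for $n\ge21$. Density of $\operatorname{int}\mathcal M_n$ in the whole non-real locus was proved by topological traps, in [CKW] for $n=2$ and in [E1] for all $n$.

The simplest earlier proofs of A–G that I know are those of [EJ], together with [E2, Proposition 2.1]. That proposition gives a compact account of sufficiency in A, of openness, and of the case $n\ge21$ of F. For necessity in A and the rest of F, the paper [E2] refers to [EJ]. It also extends G to other quadratic integers, again using radix representations.

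### What is new

The statements are not new. The contribution is a simpler argument for each of their five laborious steps.

| Step | Proof in [EJ] | Proof here |
|---|---|---|
| Necessity in A | Cases $\lvert p\rvert\le1$ and $\lvert p\rvert>1$, two connectedness arguments, and an estimate for moving intervals | Reduction modulo $2$ and one comparison of two opposite sides |
| E for $3\le n\le8$ | Trigonometric summation, weighted Cauchy–Schwarz, and endpoint estimates with radicals | A geometric series and four integer evaluations |
| Sharpness in E | A six-digit word and a sixteen-term sum in exact arithmetic | A two-digit word and the intermediate value theorem |
| Sharpness in F | A table of eighteen Rouché certificates | One quadratic formula |
| Upper bound in G | Gilbert's radix theorem, monic representations, and a compactness cover of an annulus | Choice of one sign in a sequence of $0$'s and $\pm1$'s |

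The remaining steps are condensed versions of arguments in [EJ]. These are the coordinates, Lemma 1, the deductions of B–D, E for $n\ge9$, containment in F, and the lower bound in G. All are proved below, and no result of [EJ] or its sequels is assumed.

Besides Hurwitz's theorem, we use three classical facts. Theorems A, C and E need none of them.

* **Hopf [Ho].** If $K\subset\mathbb C$ is compact and connected, the set of $a>0$ with $K\cap(K+a)=\varnothing$ is closed under addition.
* **Hata [Ha].** The attractor of finitely many contractions is connected if and only if the intersection graph of its first-level pieces is connected.
* **[BCR, §§2.8–2.9].** The boundary of a planar semialgebraic set is semialgebraic of dimension at most one. Every semialgebraic set of dimension at most one is a finite union of points and real-analytic semialgebraic arcs.

## 2. The covering criterion

For non-real $c$, write $z=\alpha-\beta\bar c$ with $\alpha,\beta$ real. Thus
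$$\alpha=\operatorname{Im}(cz)/y,\qquad \beta=\operatorname{Im}z/y.$$
We call $\beta$ the *height* of $z$. Since $c=p-\bar c$ and $c\bar c=q$, the point $g_t(z)$ has coordinates
$$\beta'=\alpha-t,\qquad \alpha'=p\beta'-q\beta. \tag{1}$$
The point $2c$ has $(\alpha,\beta)=(2p,2)$. Parallelograms with sides parallel to $1$ and $\bar c$ are products of intervals, and
$$\mathcal C=\{|\alpha|<N,\quad |p|+q|\beta|<N\}.$$

**Lemma 1 (rounding).** *Let $c\in L$. Every point of $\mathcal C$ is sent into $\mathcal C$ by some digit. Every point of $\overline{\mathcal C}$ is sent into $\mathcal C$ by some word of length two.*

*Proof.* Let $z\in\overline{\mathcal C}$. As $|\alpha|\le N$, some digit has $|\alpha-t|\le1$. By (1),
$$|p|+q|\beta'|\le|p|+q<N,\qquad |\alpha'|\le|p|+q|\beta|\le N.$$
So $g_t(z)$ lies in $\overline{\mathcal C}$ and satisfies the height inequality strictly. If $z$ already satisfied that inequality strictly, then $g_t(z)\in\mathcal C$. Both claims follow. ∎

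**Proof of Theorem A.** Lemma 1 gives sufficiency. For necessity, let $P=\{\alpha\in I,\ \beta\in J\}$ be self-covering, where $I$ and $J$ are open intervals of lengths $2a$ and $2b$.

*Reduction modulo 2.* In the cylinder $\mathbb C/2\mathbb Z$, the image of $P$ lies in the image of $P/c$. Since $P/c$ has smaller area than $P$, the projection is not injective on $P$. Hence $a>1$, and $I$ contains every residue modulo $2$. Since $\beta'\equiv\alpha\pmod 2$, so does the open interval $J$. Hence $b>1$.

*Two opposite sides.* The closure $\overline P$ is also self-covering. Write $p=\sigma|p|$ with $\sigma=\pm1$, and label the heights of the horizontal sides so that $\beta_2-\beta_1=2\sigma b$.

Let $S_i\subset\overline J$ be the compact set of heights of the points $g_t(z)\in\overline P$ with $t\in A$ and $z$ on side $i$. It contains every residue modulo $2$, so its diameter is at least $2$. Put
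$$r_1=\max S_1,\qquad r_2=\min S_2,\qquad m=(r_1-r_2)/2.$$
We read off three inequalities.

* We have $\inf J+2\le r_1\le\sup J$ and $\inf J\le r_2\le\sup J-2$. Hence $|m-1|\le b-1$.
* The right end of side 1 gives $r_1\ge\sup I-h$, and the left end of side 2 gives $r_2\le\inf I+h$. Hence $a\le h+m$.
* By (1), both numbers $pr_i-q\beta_i$ lie in $\overline I$. Their difference is $2\sigma(|p|m+qb)$. Hence $|p|m+qb\le a$.

Put $d=|p|-1$. Then $|d|<q$, because $-1\le d\le2\rho-1<q$. The three inequalities give
$$h\ \ge\ qb+dm\ \ge\ q+d+(q-|d|)(b-1)\ >\ q+d.$$
This says that $q+|p|<N$. ∎

## 3. The capture levels

**Proof of Theorem B.** By (1), the coordinates $\alpha,\beta$ of $g_u(2c)$ are polynomials in $x,y$. The set $\mathcal U_u$ is defined by the strict polynomial inequalities
$$y^2>0,\quad q>1,\quad q\pm p<N,\quad \pm\alpha<N,\quad \pm p\pm q\beta<N,$$
with all choices of signs. So it is open and semialgebraic, as is the finite union $\Theta_k$. The difference $\Omega_k$ is semialgebraic. The boundary statement follows from [BCR]. ∎

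**Proof of Theorem C.** Let $F_k$ be the set of $c\in L$ with $g_u(2c)\in\overline{\mathcal C}$ for some $|u|\le k$. It is a finite union of sets defined in $L$ by non-strict polynomial inequalities, so it is closed in $L$. By Lemma 1,
$$\Theta_k\subset F_k\subset\Theta_{k+2}.$$

For optimality take $p=0$, so that $2c$ has coordinates $(0,2)$. Then $c\in\Theta_0$ exactly when $1<q<N/2$. At $q=N/2$, every digit gives $\alpha'=-N$. This parameter therefore lies in $(\overline{\Theta_0}\cap L)\setminus\Theta_1$. ∎

Put $\Delta=E-E=\{\sum_{j\ge0}t_jc^{-j}:t_j\in A\}$. We need Bousch's criterion [Bo]:
$$c\in\mathcal M_n\iff 2c\in\Delta. \tag{2}$$
The right side says that $E/c$ meets $E/c+2$. In that case neighboring first-level pieces meet, and $E$ is connected by Hata's theorem. Conversely, if $E$ is connected, then two pieces meet. So the continuum $E/c$ meets $E/c+2k$ for some integer $k\ge1$. By Hopf's theorem it meets $E/c+2$.

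For a word $u=t_0\cdots t_{k-1}$ we have
$$z-\sum_{j<k}t_jc^{-j}=c^{-k}g_u(z). \tag{3}$$
Hence every point with a bounded infinite orbit under the maps $g_t$ lies in $\Delta$.

**Proof of Theorem D.** If $c$ is captured, Lemma 1 continues the orbit of $2c$ inside $\mathcal C$ forever. So $\Theta_{\rm fin}\subset\mathcal M_n$. By (2) and compactness of $A^{\mathbb N}$, the set $\mathcal M_n$ is closed in $\{|c|>1\}$. This gives one inclusion.

Conversely, let $c\in\mathcal M_n\cap L$. By (2), $c$ is a zero of a function $2w-\sum_{j\ge0}t_jw^{-j}$. This function is holomorphic and nonconstant on $|w|>1$. By Hurwitz's theorem, its truncations have zeros $c_k\to c$, which eventually lie in $L$. By (3), at the parameter $c_k$ the word $t_0\cdots t_{k-1}$ sends $2c_k$ to $0\in\mathcal C$. So $c_k\in\Theta_{\rm fin}$. ∎

## 4. Branching

Write $c=\rho e^{i\theta}$. A real-linear functional is maximized on $\Delta$ by choosing each digit to be $\pm h$. Since $\alpha(c^{-j})=\beta(c^{1-j})$, the enclosure is
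$$|\beta|\le H,\quad |\alpha|\le h+H,\qquad\text{where}\quad H=\frac h{|y|}\sum_{j\ge1}\rho^{-j}|\sin j\theta|.$$
We use two estimates:
$$H<\frac h{(\rho-1)^2},\qquad H\le\frac hq+\frac h{|y|\rho(\rho-1)}. \tag{4}$$
The first follows from $|\sin j\theta|\le j|\sin\theta|$, which is strict for $j=2$. For the second, keep the term $j=1$ and use $|\sin j\theta|\le1$ in the others.

**Proof of Theorem E.** If a vertex has $k+1$ children, two of their digits differ by at least $2k$. By (1),
$$k\le H,\qquad k|p|\le h+H. \tag{5}$$
As $\rho\ge\sqrt n$, (4) gives $H<2(\sqrt n+1)/(\sqrt n-1)$. Thus $H<3$ for $n\ge25$, $H<4$ for $n\ge9$, and $H<8$ for $n\ge3$. For $n=2$ there are only three digits. It remains to exclude five children when $3\le n\le8$.

Suppose there are five. By (5), $4\le H<8$ and $8|x|\le2n-2+H$. Put $\lambda=1/\rho$. Using $h\le2(q-1)$ and $H\ge4$, the second estimate in (4) gives
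$$H|y|\le2(1-\lambda^2)|y|+2(1+\lambda)\le\tfrac12(1-\lambda^2)H|y|+2(1+\lambda).$$
So $H|y|\le4(1+\lambda)/(1+\lambda^2)<5$, because $5\lambda^2-4\lambda+1>0$. Now $n\le x^2+y^2$ yields
$$(2n-2+H)^2+1600/H^2-64n>0.$$
The left side is convex in $(n,H)$ on $[3,8]\times[4,8]$. Its values at the four corners are $-28,-23,-88,-3$. This is a contradiction.

*Sharpness.* It suffices to find a vertex with four children for $n=24$, where $h=46$. Take $x\in[4.9,4.91]$, so that $q>24$. As $y\to0$, dominated convergence gives, uniformly in $x$,
$$H\to46/(x-1)^2\ge46/3.91^2>3.$$
Follow $(\alpha_0,\beta_0)=(4x,2)$ along the word $(18,-32)$. The coordinates are polynomials in $x,y$. At $y=0$ they are
$$\beta_1=4x-18\in[1.6,1.64],\qquad \alpha_1=6x^2-36x\in[-32.34,-32.11],$$
$$\beta_2=\alpha_1+32,\qquad \alpha_2=2x\beta_2-x^2\beta_1.$$
Here $\alpha_2=-41.748$ at $x=4.9$, and $\alpha_2>-40.7$ at $x=4.91$. So for every sufficiently small $y>0$, some $x$ in the interval gives $\alpha_2=-41$ exactly.

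The digits $-44,-42,-40,-38$ then give $|\beta_3|\le3$ and $|\alpha_3|\le3p+q|\beta_2|<40$. All the points considered satisfy $|\beta|\le3<H$ and $|\alpha|<h$, so they lie in the enclosure. The vertex $(18,-32)$ of the tree rooted at $2c$ has four children. ∎

## 5. The threshold twenty

**Proof of Theorem F.** Let $2\le n\le19$ and $k=\lfloor n/2\rfloor$, so that $1\le k\le9$. Let $c$ solve
$$(c-1)(c-k)=-(n-1).$$
The discriminant is $(k-1)^2-4(n-1)\le k^2-10k+5<0$. So $c$ is non-real, with $p=k+1$ and $q=k+n-1>1$. Since $q+p=n+2k\ge N$, we have $c\notin L$. But
$$2c=2k-h\sum_{j\ge1}c^{-j}\in\Delta,$$
so $c\in\mathcal M_n$. (Such expansions are known; see [E2, Theorem B]. The observation here is that $k=\lfloor n/2\rfloor$ settles all eighteen cases.)

Now let $n\ge20$, and suppose that $c\in\mathcal M_n\setminus L$ is non-real. Since $2c\in\Delta$ has height $2$, we have $H\ge2$. Together with (4) and $\rho^2+2\rho\ge q+|p|\ge N$, this gives
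$$\sqrt{2n}-1\le\rho<1+\sqrt{n-1}.$$
These bounds are incompatible for $n\ge21$.

For $n=20$ they give $5.32<\rho<5.36$. Using $39-q\le|p|\le2\rho$ and (4), we get
$$28.3<q<28.73,\qquad 10.27<|p|<10.72,\qquad H<2.04.$$
Some $g_t(2c)$ lies in $\Delta$. Its coordinates are $\beta'=2p-t$ and $\alpha'=p\beta'-2q$, so
$$2.04>|\beta'|\ge\frac{2q-38-H}{|p|}>1.5.$$
Hence $2p=\beta'+t$ is within $1/2$ of an even integer. This contradicts $20.54<|2p|<21.44$. ∎

## 6. The depth law

**Proof of Theorem G.** At $\gamma$ we have $p=1$ and $q=n$, so $\gamma\in L$. Let $\varepsilon=|c-\gamma|$ be small. Implied constants depend only on $n$.

Given digits $t_0,t_1,\dots$, let $2v_j$ be the height of the $j$th iterate of $2c$. By (1),
$$v_{-1}=0,\qquad v_0=1,\qquad v_{j+1}-pv_j+qv_{j-1}=-t_j/2.$$
The first $k$ digits capture $c$ exactly when
$$|pv_k-qv_{k-1}|<\frac N2,\qquad |v_k|<\frac{N-|p|}{2q}=1-\frac1n+O(\varepsilon). \tag{6}$$
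Let $m_j$ be the sequence given by the same digits at $\gamma$. It consists of integers. Put
$$V=\sum_{j\ge0}v_jX^j,\qquad M=\sum_{j\ge0}m_jX^j,\qquad Q_c=(1-cX)(1-\bar cX).$$
The recurrences give $Q_cV=Q_\gamma M$, so
$$V-M=\frac{(Q_\gamma-Q_c)V}{Q_\gamma}=\frac{(Q_\gamma-Q_c)M}{Q_c}. \tag{7}$$
The polynomial $Q_\gamma-Q_c$ has coefficients $O(\varepsilon)$.

*Lower bound.* No two consecutive $m_j$ vanish. Indeed, $m_j=m_{j+1}=0$ gives $n|m_{j-1}|=|t_j|/2<n$, so $m_{j-1}=0$. Descending, we contradict $m_0=1$.

At $\gamma$, the closure of the parallelogram (6) contains no integer pair except $(0,0)$. So for $c$ near $\gamma$, it stays at a fixed distance $\delta>0$ from all other integer pairs.

Suppose a word of length $k$ captures $c$. Its iterates lie in $\Delta$, so $v_j=O(1)$ for $j\le k$. The coefficients of $1/Q_\gamma$ are $O(n^{j/2})$. By (7), $v_j-m_j=O(\varepsilon n^{j/2})$ for $j\le k$. Hence $\delta=O(\varepsilon n^{k/2})$. This proves the lower bound, and for $\varepsilon=0$ it shows that $\gamma$ is not captured.

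*Upper bound.* Build $m_0,m_1,\dots$ from the blocks $(1,0)$ and $(1,1,0)$, in any order, with alternating signs starting from $+$. Up to sign, the triples $(m_{j-1},m_j,m_{j+1})$ are
$$(0,1,0),\quad(0,1,1),\quad(1,1,0),\quad(1,0,-1).$$
Each has $|m_{j+1}-m_j+nm_{j-1}|\le n-1$. So every such sequence comes from digits in $A$. These orbits are bounded, and therefore $\gamma\in\mathcal M_n$.

Let $\varepsilon>0$, and first use short blocks only, so that $M=1/(1+X^2)$. Partial fractions in the last expression of (7) give, uniformly in $j$,
$$v_j=m_j+e_j+O(\varepsilon),\qquad e_j=\operatorname{Re}(Kc^j), \tag{8}$$
where
$$K=\frac{2Q_\gamma(1/c)}{(1+c^{-2})(1-\bar c/c)},\qquad |K|\asymp\varepsilon.$$
The error term comes from the poles $\pm i$. Since $c$ stays away from the real axis, $\max(|e_j|,|e_{j+1}|)\asymp\varepsilon\rho^j$.

Put $\tau=6/(5n)$, and let $k$ be the first index with $|e_k|>\tau$. Since $\rho=\sqrt n+O(\varepsilon)$,
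$$k=\frac{\log(1/\varepsilon)}{\log\sqrt n}+O(1).$$
In particular, $k\ge9$ for small $\varepsilon$. We have $e_k=pe_{k-1}-qe_{k-2}$, and $(n+1)\tau\le2-\tau$ because $n\ge3$. Hence
$$\tau<|e_k|\le2-\tau+O(\varepsilon).$$

Now change the last few blocks before position $k$.

* If $k$ is even, fill the preceding six positions with blocks of lengths $2,2,2$ or $3,3$.
* If $k$ is odd, fill the preceding nine positions with blocks of lengths $3,3,3$ or $3,2,2,2$.

In each case a new block starts at $k$, and the two options give it opposite signs. So we can arrange $m_{k-1}=0$ and $m_k=-\operatorname{sgn}e_k$.

The change in $M$ has bounded coefficients and is divisible by $X^{k-9}$. By (7), it alters $v_j-m_j$ by $O(\varepsilon)$ for $j\le k$. Thus (8) still holds for these $j$, with the same $e_j$. It gives
$$|v_k|\le1-\tau+O(\varepsilon),\qquad |pv_k-qv_{k-1}|\le1+n\tau+O(\varepsilon).$$
Since $\tau>1/n$ and $1+n\tau=11/5<N/2$, both inequalities in (6) hold for small $\varepsilon$. Therefore $\kappa_n(c)\le k$.

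Finally, $\gamma$ and all captured parameters lie in $\mathcal M_n$. Hence $\gamma\in\operatorname{int}\mathcal M_n$. ∎
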